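\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\CP{\mathbb{CP}}
\def\Gr{\mathrm{Gr}}
\def\Q{\mathcal Q}
\def\II{\operatorname{II}}
\def\tr{\operatorname{tr}}
\def\re{\operatorname{Re}}
\def\ri{\mathrm i}
\def\di{\partial}
\def\w{\omega}
\def\zb{{\bar z}}
\def\wb{{\bar w}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Ruled austere 4-folds]{A Direct Classification of Austere 4-Folds Ruled by Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Ionel--Ivey classification of austere
4-folds in Euclidean space that are ruled by 2-planes. The austere condition is
read as an equality between two products of linear forms, and the rest follows
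from the fact that the immersion is affine along each ruling. No exterior
differential systems are used, and the twistor construction for Type A becomes
a single integration. The statement for Type A has two exceptions, which we
identify.
\end{abstract}
\maketitle

\section{Introduction}
A submanifold of $\R^n$ is \emph{austere} if the spectrum of each shape operator
$S$ is invariant under change of sign. In dimension four this means that
$\tr S=\tr S^3=0$. The notion is due to Harvey and Lawson \cite{HL}, who showed
that the conormal bundles of such submanifolds are special Lagrangian. Bryant
\cite{Br} determined the austere 3-folds, and Ionel and Ivey \cite{II2}
classified the austere 4-folds that are ruled by 2-planes. The purpose of this
paper is to prove their classification by a direct argument that can be checked
by hand.

Two explicit families occur. The \emph{generalized helicoids} are parametrized by
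\begin{equation}\label{heli}
(\lambda_0x_0,\ x_1e^{\ri\lambda_1x_0},\ldots,x_se^{\ri\lambda_sx_0},\
x_{s+1},\ldots,x_3),\qquad s\le3,
\end{equation}
with constants $\lambda_j$ that are nonzero for $j\ge1$. The \emph{products of
two helicoids} in $\R^6$ are parametrized by
\begin{equation}\label{prod}
(t_1e^{\ri u},\ t_2e^{\ri v},\ ua+vb),
\end{equation}
where $a,b$ is a basis of $\R^2$. The product is \emph{orthogonal} if $a\cdot b=0$.

Let $|\II|$ be the space of components $\nu\cdot\II$ of the second fundamental
form at a point, which we also regard as shape operators. Its dimension $\delta$
is the \emph{normal rank}. We call $|\II|$ \emph{simple} if $\II$ vanishes on a
hyperplane, that is, if its components have a common linear factor. The only
result on austere submanifolds that we quote is the following, which is also
quoted in \cite{II2}.

\begin{theorem*}[Bryant {\cite[Theorem 3.1]{Br}}]
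A connected austere submanifold on which $\delta\ge2$ and $|\II|$ is everywhere
simple is congruent to an open subset of a generalized helicoid.
\end{theorem*}

The helicoid \eqref{heli} has $\delta=s$ if $\lambda_0\ne0$ and $\delta=s-1$
otherwise. In both cases it lies in $\R^{4+\delta}$.

Bryant also found the maximal spaces of austere $4\times4$ matrices, and these
give rise to three types. An austere 4-fold is of \emph{Type A} if at each point
some orthogonal complex structure $J$ anticommutes with $|\II|$. It is of
\emph{Type B} if at each point there is a traceless symmetric involution $R$ with
$RS+SR\in\R I$ for all $S\in|\II|$. It is of \emph{Type C} if at each point, in
some orthonormal basis, $|\II|$ lies in
\begin{equation}\label{QC}
\Q_C=\left\{\begin{bmatrix}0&x_1&x_2&x_3\\x_1&0&\lambda_3x_3&\lambda_2x_2\\
x_2&\lambda_3x_3&0&\lambda_1x_1\\x_3&\lambda_2x_2&\lambda_1x_1&0\end{bmatrix}\right\},
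\qquad \lambda_1\lambda_2\lambda_3+\lambda_1+\lambda_2+\lambda_3=0 .
\end{equation}

We extend the dot product complex-bilinearly, and identify the Grassmannian
$\Gr(2,n)$ of oriented planes with the quadric of isotropic lines in $\C^n$. The
\emph{twistor space} $V$ consists of the pairs $L\subset F$ of isotropic subspaces
of $\C^n$ of dimensions 1 and 3. It is a compact complex manifold which fibers
over $\Gr(2,n)$. A holomorphic curve in $V$ is a \emph{contact curve} if the
derivatives of sections of $L$ lie in $F$. These are the twistor space and the
integral curves of \cite[\S3]{II2}.

Throughout, $M\subset\R^n$ is a connected austere 4-fold ruled by 2-planes,
$E\subset TM$ is tangent to the rulings, and $\gamma_E:M\to\Gr(2,n)$ is the ruling
map. As in \cite{II2}, we take $\delta$ to be constant, assign types only when
$\delta\ge2$, and work locally near generic points. (See Remark \ref{global} for
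the passage to all of $M$.)

\begin{theorem}\label{thmA}
Let $M$ be of Type A, and not part of an orthogonal product of two helicoids.
Then $\delta\le4$, and $J$ can be chosen so that $J(E)=E$.

If $E$ is not the kernel of $\II$, then $(M,J)$ is K\"ahler, and $\gamma_E$ is
holomorphic and factors through a holomorphic map $\Gamma:M\to V$ whose image is
a contact curve. Conversely, every contact curve whose projection to $\Gr(2,n)$
is immersed arises locally in this way, and a generic one gives
$\delta=\min(4,n-4)$.

If $E$ is the kernel of $\II$ and $(M,J)$ is K\"ahler, then $\gamma_E$ is again
holomorphic.
\end{theorem}

\begin{theorem}\label{thmB}
If $M$ is of Type B, then $\delta\le2$. When $\delta=2$, $M$ is part of a
generalized helicoid in $\R^6$, or part of a product of two helicoids, or also of
Type A.
\end{theorem}

\begin{theorem}\label{thmC}
Let $M$ be of Type C. When $\delta=3$, $M$ is part of a generalized helicoid in
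$\R^7$. When $\delta=2$, $M$ is also of Type B.
\end{theorem}

These are Theorems 1--3 of \cite{II2}, with one correction. In the arXiv version
of that paper, the first theorem asserts that $J(E)=E$ and that $\gamma_E$ is
holomorphic for every $M$ of Type A. This fails for orthogonal products of
helicoids, and for some non-K\"ahler $M$ on which $E$ is the kernel of $\II$ (see
Remark \ref{counter}). Theorem \ref{thmA} shows that there are no other
exceptions. We deduce all three theorems from one statement in which the types
play no part.

\begin{theorem}\label{list}
If $\delta\ge2$, then near each point of an open dense subset of $M$ one of the
following holds.
\begin{enumerate}
\item[(i)] $E$ is the kernel of $\II$.
\item[(ii)] $M$ is parametrized, with rulings $z=\mathrm{const}$, by
\begin{equation}\label{weier}
f(z,w)=2\re\Bigl(\int\eta(z)\,dz+w\,\xi(z)\Bigr),
\end{equation}
where $\xi,\eta$ are holomorphic and $\xi,\xi',\eta$ span an isotropic 3-plane
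in $\C^n$.
\item[(iii)] $M$ is part of a generalized helicoid.
\item[(iv)] $M$ is part of a product of two helicoids.
\end{enumerate}
\end{theorem}

The submanifolds in (i) were described by Dajczer and Florit \cite{DF}, to whom
\cite{II2} also refers for this case.

The only earlier proof known to us is that of \cite{II2}. It runs through the
possible positions of $E$ relative to each of Bryant's spaces and analyzes an
exterior differential system for each; several of these analyses are long and
only their outcome is reported. It also relies on classification results from
\cite{II1} and on the Cartan--K\"ahler theorem. None of this is used here. The
models, the twistor space and the contact condition are due to Ionel and Ivey.
Writing a minimal K\"ahler submanifold as the real part of an isotropic
holomorphic map goes back to Dajczer and Gromoll \cite{DG1}, who treated
holomorphic rulings in codimension two in \cite{DG2}; see also \cite{APS}, and
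\cite{DV} for related ruled austere examples. For rulings of codimension one, the
link with geodesics in Grassmannians appears in \cite{BDJ,TTWW}, and \S4 contains
a two-dimensional counterpart. The first step there is an easy instance of local
linear dependence of operators, in the sense of \cite{BS}.

In \S2 we reduce the problem to four normal forms by algebra along the rulings.
Two of them remain to be integrated. This is done in \S3 and \S4, which also
contain the proofs for Types A and B. Type C is treated in \S5.

\section{The geometry along a ruling}
Assume from now on that $\delta\ge2$. We restrict to an open set on which each of
the finitely many algebraic conditions considered below holds either everywhere
or nowhere. The union of such sets is dense. A complex vector will be called
\emph{quasi-real} if it is a multiple of a real vector.

Let $\Sigma$ be the local space of rulings, and parametrize $M$ by
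$$f(u,t)=f_0(u)+t_1e_1(u)+t_2e_2(u),\qquad u\in\Sigma,$$
where $e_1,e_2$ is an orthonormal basis of $E$. Any given point may be taken to
lie on $t=0$. Let $\pi$ be the orthogonal projection of $\R^n$ onto $E^\perp$, and
define linear maps from $T_u\Sigma$ to $E^\perp$ by
$$P_0=\pi\,df_0,\qquad P_T=\pi(T_1\,de_1+T_2\,de_2),\qquad P(t)=P_0+P_t .$$
Here $T=T_1e_1+T_2e_2$ may be complex. At the point $(u,t)$, we use $P(t)$ to
identify $T_u\Sigma$ with $H=TM\cap E^\perp$. The metric on $H$ is then
$g_t(X,Y)=P(t)X\cdot P(t)Y$, and
$$B_TX:=\II(T,X)\quad\text{is the normal part of }P_TX .$$
The span $W$ of the images of $P_0$ and all real $P_T$ depends only on $u$. It is
the sum of $H$ and the span of the values of $B$. We denote the dimension of the
latter span by $\beta$. An identity that is polynomial in $t$ and holds on $M$
holds for all complex $t$, and we use this freely.

Choose an orthonormal basis $e_3,e_4$ of $H$, abbreviate the subscripts
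$e_1\pm\ri e_2$ to $\pm$, and put
$$Z=e_3-\ri e_4,\qquad b_\pm=B_\pm Z,\qquad c=\II(Z,Z).$$
Thus $B_+\bar Z=\overline{b_-}$. Since $\II$ vanishes on $E$ and $M$ is minimal,
$\II(Z,\bar Z)=0$.

\begin{lemma}\label{cubic}
In the symmetric algebra of the complexified normal space,
\begin{equation}\label{factor}
\bar c\,b_+b_-+c\,\overline{b_+}\,\overline{b_-}=0 .
\end{equation}
If $B\ne0$ and $B_+X=0$ for some nonzero $X\in H_\C$, then $\II(X,\bar X)=0$. If
in addition $X$ is real, then $|\II|$ is simple.
\end{lemma}
\begin{proof}
Relative to $E\oplus H$, the shape operator in the direction $\nu$ has the form
$S=\left[\begin{smallmatrix}0&N\\N^t&C\end{smallmatrix}\right]$ with $\tr C=0$. Hence
$$\tr S^3=3\tr(CN^tN)
=\tfrac32\re\bigl[(\nu\cdot\bar c)(\nu\cdot b_+)(\nu\cdot b_-)\bigr],$$
which gives \eqref{factor}. If $B_+$ kills $X=\alpha Z+\gamma\bar Z$, then
$b_+=\gamma x$ and $\overline{b_-}=-\alpha x$ for some $x\ne0$. Dividing
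\eqref{factor} by $x\bar x$ leaves
$0=\alpha\bar\gamma c+\bar\alpha\gamma\bar c=\II(X,\bar X)$. For real $X$, it
follows that $\II$ vanishes on $E+\R X$.
\end{proof}

\begin{lemma}\label{split}
Let $T_1,T_2$ be a fixed basis of $E_\C$ such that $B_{T_1}$ and $B_{T_2}$ have
rank one along a ruling. Suppose that at $t=0$ there is a basis $X_1,X_2$ of
$H_\C$ for which $B_{T_1}X_2=B_{T_2}X_1=0$ and the vectors $x_j=B_{T_j}X_j$ are
independent. Then
$$P_{T_1}X_2=a_1X_1,\qquad P_{T_2}X_1=a_2X_2,\qquad a_1a_2=0 .$$
\end{lemma}
\begin{proof}
The vectors $Y_1=P_{T_1}X_2$ and $Y_2=P_{T_2}X_1$ lie in $H_\C$ at $t=0$. The rank
condition on $B_{T_1}$ says that
$P_{T_1}X_1\wedge P_{T_1}X_2\wedge P(t)X_1\wedge P(t)X_2=0$ for all $t$. At
$t=rT_2$ the two middle factors lie in the plane $H_\C$, so this becomes
$$r\,x_1\wedge Y_1\wedge(X_1+rY_2)\wedge x_2=0 .$$
Thus $Y_1\wedge X_1=Y_1\wedge Y_2=0$. By symmetry, $Y_2\wedge X_2=0$.
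\end{proof}

\begin{prop}\label{reduce}
One of the following holds.
\begin{enumerate}
\item[(a)] $B=0$.
\item[(b)] $|\II|$ is simple.
\item[(c)] $\beta=2$, and $P_+\bar X=0$ and $\II(X,\bar X)=0$ for some $X$ that is
not quasi-real.
\item[(d)] $\beta\ge2$, and $\II$ vanishes on $H$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\beta=0$ we have (a).

\smallskip\noindent\textbf{Case 1: $\beta=1$.}
Since $\delta\ge2$, there is a vector field $\nu$ on $\Sigma$, orthogonal to
$E\oplus W$, such that $q(t)=\nu\cdot\II|_H$ is nonzero at $t=0$. Differentiating
$\nu\cdot P(t)Y=0$ gives
$$q(t)(X,Y)=-d\nu(X)\cdot P(t)Y .$$
As $q(0)$ is traceless, it is nondegenerate. So the $W$-components of the vectors
$d\nu(X)$ span a plane in the 3-space $W$. Let $v\in W$ be a unit normal to this
plane. Then $P(t)Y\in\C v$ whenever $Y\in\ker q(t)$.

Homogenize, so that $P$ and $q$ become linear functions of $t\in\C^3$. In any
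basis $X,Y$, minimality reads
\begin{equation}\label{apolar}
g_{11}q_{22}-2g_{12}q_{12}+g_{22}q_{11}=0 .
\end{equation}
Since $g_t$ is positive definite for generic real $t$, no real $q(t)$ is
definite. So the linear map $t\mapsto q(t)$ has rank 1 or 2.

If the rank is 2, its complex image contains a nonzero singular form $q_*$. Let
$X$ span the kernel of $q_*$. On the plane where $q(t)\in\C q_*$ we have
$P(t)X\in\C v$, and $g_{11}=0$ by \eqref{apolar}. Hence $P(t)X=0$ on this plane.
If the rank is 1, choose the basis so that $q_{11}=q_{22}=0$. Then $g_{12}=0$. On
the plane where $q(t)=0$, the vectors $P(t)X$ and $P(t)Y$ are orthogonal multiples
of $v$. So one of them, say $P(t)X$, vanishes on this plane.

In either case $t\mapsto P(t)X$ has rank one, so $B_TX=0$ for all $T$. Taking the
real or imaginary part of $X$ and applying Lemma \ref{cubic}, we obtain (b).

\smallskip
We may now assume that $\beta\ge2$ and, in view of (d), that $c\ne0$.

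\smallskip\noindent\textbf{Case 2: $B_+$ has rank one.}
Let $\bar X$ span its kernel. By Lemma \ref{cubic}, $\II(X,\bar X)=0$, and (b)
holds if $X$ is quasi-real. Otherwise $B_+X$ and its conjugate $B_-\bar X$ span
the values of $B$, so they are independent and $\beta=2$. Apply Lemma \ref{split}
to the bases $e_1\pm\ri e_2$ and $X,\bar X$. Here $a_2=\bar a_1$, so $a_1=0$, and
(c) holds.

\smallskip
It remains to exclude the possibility that $b_+$ and $\overline{b_-}$ are
independent. By \eqref{factor} and unique factorization, conjugation permutes the
three lines spanned by $\bar c$, $b_+$ and $b_-$. It does not exchange the last
two, so at least one of $b_\pm$ is quasi-real.

\smallskip\noindent\textbf{Case 3: exactly one of $b_\pm$ is quasi-real.}
Reversing $e_2$ if necessary, assume that this is $b_+$. For
$X=\zeta Z+\bar\zeta\bar Z$, the coefficient of $|\zeta|^2$ in $B_+X\wedge B_-X$ is
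$b_+\wedge\overline{b_+}+\overline{b_-}\wedge b_-\ne0$. So there is a real $X$ for
which $P_0X$, $P_{e_1}X$, $P_{e_2}X$ are independent. Complete $X$ to a basis $X,Y$.
Then $g_{11}=|P(t)X|^2$ is a quadratic polynomial in $t$ that is irreducible over
$\C$.

The null directions of $g_t$ are spanned by $Z_\pm=(g_{12}\pm\ri\rho)X-g_{11}Y$,
where $\rho^2=g_{11}g_{22}-g_{12}^2$. Choose the sign of $\rho$ so that $Z_+$ is
parallel to $Z$. We have
$$P_+Z_\pm\wedge P_-Z_\mp\wedge P(t)X\wedge P(t)Y=\Omega_0\pm\rho\,\Omega_1,$$
with $\Omega_0,\Omega_1$ polynomial in $t$. With the upper sign this is zero,
because $b_+$ is quasi-real. With the lower sign it is not, because $b_-$ is not.
Hence $\rho$ is a rational function of $t$. Since $\rho^2$ is a polynomial of
degree at most 4, $\rho$ is a real polynomial of degree at most 2.

Now $g_{11}$ divides $(g_{12}+\ri\rho)(g_{12}-\ri\rho)$. Being real and
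irreducible, it divides both factors, and the quotients are constant. So the null
directions do not depend on $t$, and $P(t)Z$ is isotropic for all $t$. Thus $P_+Z$
is isotropic and orthogonal to $Z$. Its tangential part is therefore a multiple of
$Z$, and $b_+\cdot b_+=0$. This is impossible for a nonzero quasi-real vector.

\smallskip\noindent\textbf{Case 4: both $b_\pm$ are quasi-real.}
Rotate the frames of $E$ and $H$ to make $b_\pm$ real. Then $c$ is imaginary by
\eqref{factor}, and the only nonzero entries of $\II$ are
$$x=\II(e_1,e_3),\qquad y=\II(e_2,e_4),\qquad \II(e_3,e_4).$$
Since $\beta\ge2$, the vectors $x,y$ are independent. So $B_T$ has a kernel only
when $T$ is parallel to $e_1$ or $e_2$.

If $B_TX=0$ at $t=0$ and $Y=P_TX$, then $P_T(X+rY)=P(rT)Y$. That is,
\begin{equation}\label{kernel}
X+rY\in\ker B_T\quad\text{at }t=rT .
\end{equation}
Hence the integral curves of $e_1$ and of $e_2$ are straight lines. As they are
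orthogonal, $e_1$ and $e_2$ are constant along each ruling.

Lemma \ref{split} now gives $P_{e_1}e_4=a_1e_3$ and $P_{e_2}e_3=a_2e_4$ at $t=0$,
with (say) $a_2=0$. By \eqref{kernel}, the kernels of $B_{e_2}$ and $B_{e_1}$ at
$t=re_1$ are spanned by the elements $e_3$ and $e_4+ra_1e_3$ of $T_u\Sigma$. They
are $g_t$-orthogonal, and the coefficient of $r^3$ in their inner product is
$a_1|P_{e_1}e_3|^2$. So $a_1=0$ as well.

Consequently $\Sigma$ has a frame $X,Y$ for which $e_3$ is parallel to
$P_0X+t_1P_{e_1}X$, $e_4$ is parallel to $P_0Y+t_2P_{e_2}Y$, and
$P_{e_2}X=P_{e_1}Y=0$. Since $e_3\cdot e_4=0$ for all $t$, the planes
$\langle P_0X,P_{e_1}X\rangle$ and $\langle P_0Y,P_{e_2}Y\rangle$ are orthogonal.
Writing $\w^j_i=e_j\cdot de_i$, we conclude that $\w^4_1=\w^3_2=0$, and that
$\w^2_1$ and $\w^4_3$ vanish on $E$. The Codazzi equation
$(\nabla_{e_3}\II)(e_2,e_3)=(\nabla_{e_2}\II)(e_3,e_3)$ reads
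$$\w^2_1(e_3)\,x-\w^4_3(e_3)\,y=0 .$$
So $\w^2_1$ and $\w^4_3$ vanish on $e_3$, and by symmetry on $e_4$. The
distribution $\langle e_1,e_3\rangle$ is therefore parallel, and the sectional
curvature of $H$ is zero. By the Gauss equation it equals $-|\II(e_3,e_4)|^2$,
which contradicts $c\ne0$.
\end{proof}

Alternative (a) is case (i) of Theorem \ref{list}, and (b) gives (iii) by
Bryant's theorem. Theorem \ref{list} is thus reduced to Propositions \ref{propA}
and \ref{propB} below, whose proofs use only the present section.

\section{Type A}
Suppose that alternative (c) holds. The kernel of $P_+$ defines a complex
structure on $\Sigma$, so we may choose a coordinate $z$ with $P_+\di_\zb=0$. If
$\xi$ is a nonvanishing multiple of $e_1+\ri e_2$, then $\xi_\zb$ lies in $E_\C$
and is orthogonal to $\xi$, so it is a multiple of $\xi$. After rescaling, $\xi$
is holomorphic. Write
$$f=f_0+w\xi+\wb\bar\xi,\qquad \eta=\di_zf_0,\qquad p=f_z=\eta+w\xi' .$$
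Adding $\phi\xi+\bar\phi\bar\xi$ to $f_0$ changes $\bar\eta\cdot\bar\xi$ by
$\phi_\zb|\xi|^2$, so we can arrange that $\eta\cdot\xi=0$. Then $p\cdot\xi=0$,
and $H_\C$ is spanned by $X$ and $\bar X$, where
$$X=\di_z-h\,\di_w,\qquad h=(p\cdot\bar\xi)/|\xi|^2 .$$

Let $F=\langle\xi,\xi',\eta\rangle$. Then $F+\bar F=(E\oplus W)_\C$ has dimension
6, so $\dim F=3$ and $F\cap\bar F=0$. Since $\II(X,\bar X)=0$, the real vector
$\eta_\zb$ is tangent to $M$ for every $w$, and hence lies in $E$. But
$\eta_\zb\cdot\xi=(\eta\cdot\xi)_\zb=0$, so $\eta$ is holomorphic. Thus $f$ has the
form \eqref{weier}, and it remains to show that $F$ is isotropic.

Note that $h$ is affine in $w$ with $h_w=\di_z\log|\xi|^2$, that
$$\kappa:=h_{w\zb}=|\xi\wedge\xi'|^2/|\xi|^4>0,$$
and that $\II(X,X)$ is the normal part of $p_z-2h\xi'$.

\begin{lemma}\label{star}
Let $m$ be a nonvanishing function, holomorphic in $w$, such that $\II(X,X)/m$ is
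imaginary. Then
\begin{equation}\label{pz}
p_z=2h\xi'+Ap+A_0\xi+\ri m\nu
\end{equation}
for some functions $A,A_0$ and a real vector field $\nu$ with $\nu_\wb\in\C\xi$.
\end{lemma}
\begin{proof}
The real part of $(p_z-2h\xi')/m$ is tangent to $M$, so it equals the real part
of $(Ap+A_0\xi)/m$ for unique $A,A_0$. This defines $\nu$, and
$$\ri\nu_\wb=-(A_\wb\,p+(A_0)_\wb\,\xi)/m .$$
So the real vector $\nu_{w\wb}$ lies in $F$, and must vanish. Modulo $p$ and
$\xi$ it equals $\ri A_\wb\,\xi'/m$, whence $A_\wb=0$.
\end{proof}

Suppose that in \eqref{pz} the field $\nu$ is independent of $w$ and $m$ is affine
in $w$. The coefficients of $\eta$ and $\xi'$ show that $A$ and $wA$ are affine in
$w$. So $A$ is independent of $w$, and
\begin{equation}\label{xipp}
\xi''\equiv(A+2h_w)\xi'+\ri m_w\nu\mod\xi .
\end{equation}
If $m_w=0$, or if $\nu$ is orthogonal to $F$, this gives
$\di_z\log|\xi\wedge\xi'|^2=A+2h_w$, that is,
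\begin{equation}\label{Akappa}
A=\di_z\log\kappa .
\end{equation}

\begin{prop}\label{propA}
Alternative (c) implies case (ii) of Theorem \ref{list}.
\end{prop}
\begin{proof}
We must show that the holomorphic function $\mu=p\cdot p$, which is the inner
product of $X$ with itself, vanishes. Suppose that $\mu\ne0$ on an open set. Since
$\II(X,\bar X)=0$, minimality says that $\II(X,X)/\mu$ is imaginary. Apply Lemma
\ref{star} with $m=\mu$.

By \eqref{pz} we have $\nu_\zb\in F$, and so $\nu_{z\wb}\in\bar F$. On the other
hand $\nu_\wb=\phi\xi$ for some function $\phi$, so
$\nu_{z\wb}=\phi_z\xi+\phi\xi'\in F$. Hence $\phi=0$, and $\nu$ is independent of
$w$. The dot product of \eqref{pz} with $\xi$ gives
$\mu_w=-2\ri(\nu\cdot\xi)\mu$. As $\mu$ is a polynomial in $w$, it follows that
$\mu_w=0$. So we may suppose that $z$ was chosen to make $\mu=1$.

By \eqref{xipp}, the plane $\langle\xi,\xi'\rangle$ is now constant and $A+2h_w$ is
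holomorphic. In particular $A_\zb=-2\kappa$. Modulo the constant space
$\langle\xi,\xi',\bar\xi,\bar\xi'\rangle$, equation \eqref{pz} gives
$$\re(\eta'-A\eta)\equiv0 .$$
Applying $\di_z\di_\zb$ and using \eqref{Akappa}, we get
$$0\equiv2\re(\kappa\eta)_z=2\kappa\re(\eta'+A\eta).$$
Thus $\re(A\eta)\equiv0$. Since $\eta$ and $\bar\eta$ are independent modulo that
space, $A=0$. This contradicts $A_\zb=-2\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We go through the cases of Theorem \ref{list}. Note that $J$ preserves the image
of each shape operator.

In case (iii) these images are the planes $\langle e,v\rangle$, where $e$ is fixed
and $v$ ranges over a $\delta$-dimensional subspace of $e^\perp$. They intersect
in a line, so $M$ is not of Type A. In case (iv), differentiating \eqref{prod}
shows that $|\II|$ is spanned by $dt_1\,du$ and $dt_2\,dv$. So $J\nabla t_1$ is
parallel to $\nabla u$, and $J\nabla t_2$ to $\nabla v$. This forces
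$\nabla u\cdot\nabla v=0$, which means $a\cdot b=0$.

In case (i) we have $\delta=2$, and $J$ preserves $E=\ker\II$. If $J$ is parallel,
then $f$ is pluriharmonic, so $T^{1,0}M$ is a holomorphic subbundle of $M\times\C^n$.
Its second fundamental form is the $(2,0)$-part of $\II$. This is a holomorphic
tensor, so its kernel $E^{1,0}$ is a holomorphic line bundle, and $\gamma_E$ is
holomorphic.

Finally, consider any map \eqref{weier} with $F=\langle\xi,\xi',\eta\rangle$ an
isotropic 3-plane. The vectors $f_w=\xi$ and $f_z=p$ are holomorphic and span an
isotropic plane. So $f$ is an immersion, and its metric is K\"ahler for the
complex structure $J$ given by $(z,w)$. Since $f$ is pluriharmonic, $J$
anticommutes with every shape operator. Thus $M$ is austere of Type A, with
$J(E)=E$, and $B\ne0$ because $\xi'$ is not tangent to $M$. The map
$\Gamma=(\C\xi,F)$ is holomorphic, lifts $\gamma_E$, and traces a contact curve.
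Given instead a contact curve $(L,F)$ with $L$ immersed, take a holomorphic
section $\xi$ spanning $L$ and a holomorphic $\eta$ completing $\xi,\xi'$ to a
basis of $F$. Then \eqref{weier} gives the required $M$.

The values of $\II$ are spanned by the normal parts of $\xi'$, $p_z$ and their
conjugates. So $\delta-2$ is the dimension of the span of $p_z$ and
$\overline{p_z}$ modulo $F\oplus\bar F$, and $\delta\le4$. The class of $p_z$ is
the image of $p$ under the map $F/L\to\C^n/(F\oplus\bar F)$ induced by
differentiation. The contact condition does not restrict this map at any one
point, so generically $\delta=2+\min(2,n-6)$.
\end{proof}

\begin{remark}
If $\delta=2$ in case (ii), then $F\oplus\bar F$ is constant and we may take $n=6$.
For this case \cite{II2} uses curves in $\CP^3$, which is one of the two families
of isotropic 3-planes in $\C^6$. The two descriptions agree. The derivative of an
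immersed curve $F(z)$ in $\CP^3$ is a nonzero skew form on $F$, and its kernel
$L$ gives the unique contact lift. This $L$ is constant only when the curve lies
in a line.

In the K\"ahler subcase of (i), the flag $E^{1,0}\subset T^{1,0}M$ is holomorphic,
nonconstant, and constant along the rulings. So $\gamma_E$ again factors through
a complex curve, now in the space of isotropic flags of dimensions 1 and 2.
\end{remark}

\begin{remark}\label{counter}
Both exceptions in Theorem \ref{thmA} occur. An orthogonal product of helicoids
is of Type A with $\delta=2$, and the proof above shows that every admissible $J$
has $J(E)=H$. For the second, let $M\subset\R^6$ be the product of a line $\R e$
with the cone over the Veronese surface $\Sigma\subset S^4$. This is of Type A with
$\delta=2$, and $E$ is the kernel of $\II$. The image of $\gamma_E$ consists of
the lines $\C(e+\ri x)$ with $x\in\Sigma$. It is a totally real surface, so
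$\gamma_E$ is not holomorphic. Hence $(M,J)$ is not K\"ahler, which shows that
\cite[Corollary 7]{II1} also needs a hypothesis excluding this case.
\end{remark}

\section{Type B}
We use two standard facts about the symmetric space $\Gr(2,n)$; see
\cite[Chapter V]{He}. Its sectional curvature is nonnegative, and every flat
totally geodesic surface in it is congruent to part of the torus of planes
spanned by $(e^{\ri u},0,0)$ and $(0,e^{\ri v},0)$ in $\C\oplus\C\oplus\R^{n-4}$.

\begin{prop}\label{propB}
If alternative (d) holds and $|\II|$ is not simple, then $M$ is part of a product
of two helicoids.
\end{prop}
\begin{proof}
Since $\II$ vanishes on $E$ and on $H$ but on no hyperplane,
\begin{equation}\label{nondeg}
B_T\ne0\ \text{ for real }T\ne0,\qquad B_{(\cdot)}X\ne0\ \text{ for real }X\ne0 .
\end{equation}
A vector field $X$ on $\Sigma$ lifts to the section
$\tilde X=X-\sum_i(df(X)\cdot e_i)\,\di_{t_i}$ of $H$, whose coefficients are
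affine in $t$. Hence $\pi\tilde X\tilde Yf$ is affine in $t$. Its normal part is
$\II(X,Y)=0$, so it equals $P(t)G(t)$ for some $G(t)\in T_u\Sigma$.

We claim that $G$ is constant. Let $\dot G:E\to T_u\Sigma$ be its derivative at
$t=0$. The normal part of the second-order term of $P(t)G(t)$ gives
$B_T\dot G(T)=0$ for all $T$. If $\dot G$ had rank two, this would impose three
independent relations on the four vectors $\II(e_i,e_j)$, $i\le2<j$, contrary to
$\beta\ge2$. If it had rank one, its image would violate \eqref{nondeg}. So
$\dot G=0$, and the claim follows because the origin was arbitrary.

There is therefore a torsion-free connection $\nabla$ on $\Sigma$ such that
\begin{equation}\label{parallel}
\pi\,\tilde X\bigl(P(t)Y\bigr)=P(t)\nabla_XY .
\end{equation}
The part linear in $t$ says that
$\pi X(P_{e_j}Y)=P_{e_j}\nabla_XY+\sum_i\w^i_j(X)P_{e_i}Y$. In other words, the
differential $Y\mapsto P_{(\cdot)}Y\in\operatorname{Hom}(E,E^\perp)$ of
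$\gamma_E:\Sigma\to\Gr(2,n)$ is parallel. It is injective by \eqref{nondeg}. So
$\gamma_E$ is a totally geodesic immersion of $\Sigma$, the induced metric has
Levi-Civita connection $\nabla$, and its curvature $K$ is nonnegative.

Let $X_1,X_2$ be orthonormal for this metric, and put
$\sigma=|P(t)X_1|^2+|P(t)X_2|^2$. On each complete ruling plane, $\sigma$ is a
quadratic function, strictly convex by \eqref{nondeg}. Take $f_0$ to be its
minimum point. By \eqref{parallel}, the flows of the fields $\tilde X$ preserve
$\sigma$. They carry planes to planes affinely, and hence preserve the minimum
points. Thus $df_0=P_0$, and $|df_0|^2$ is constant.

By \eqref{parallel} again, $\nabla df_0$ takes values in $E$. Moreover,
$$e_i\cdot\Delta f_0=-\sum_kP_{e_i}X_k\cdot P_0X_k
=-\tfrac12\,\di_{t_i}\sigma\big|_{t=0}=0 .$$
So $f_0$ is harmonic, and Bochner's formula gives
$$0=\tfrac12\Delta|df_0|^2=|\nabla df_0|^2+K|df_0|^2 .$$
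If $df_0$ were zero, then $P(t)=P_t$, so $B_t$ would vanish at the point $(u,t)$ of
$M$, contrary to \eqref{nondeg}. Hence $K=0$ and $\nabla df_0=0$.

We may therefore take $e_1=(e^{\ri u},0,0)$ and $e_2=(0,e^{\ri v},0)$. After a
translation, $f_0=ua+vb$ with constant vectors $a,b$. These are orthogonal to
$e_1,e_2$ for all $u,v$, so they lie in $\R^{n-4}$. They are independent because
$\delta\ge2$. This is \eqref{prod}.
\end{proof}

The proof of Theorem \ref{list} is now complete.

\begin{remark}\label{global}
Since $M$ is real-analytic, if (iii) or (iv) holds on an open set, then all of $M$
lies in the same model. Indeed, the models are cut out by equations analytic in
the ambient coordinates and in $x_0$ (or $u,v$). The latter are linear functions
on $\R^n$, except when $\lambda_0=0$. In that case $dx_0=Y^\flat/|Y|^2$, where the
ambient Killing field $Y=\di/\di x_0$ is tangent to $M$ everywhere by analyticity.
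So $x_0$ continues along every path avoiding the zeros of $Y$, which have
codimension at least two. Similarly, (i) and (ii) cannot both occur on $M$, since
the Gauss map is degenerate in the first case and not in the second.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $\delta=2$, the assertion follows from Theorem \ref{list}, since cases (i) and
(ii) are of Type A. Suppose that $\delta\ge3$, so that we are in case (ii) or
(iii). If $S\in|\II|$ is singular, evaluating the scalar form $RS+SR$ on a kernel
vector shows that it is zero. So $R$ anticommutes with $S$ and preserves its image.

In case (iii) we have $\delta=3$, and $R$ preserves $\langle e,v\rangle$ for every
$v\perp e$. Hence $Re=\pm e$, and anticommutation gives $Rv=\mp v$ for every
$v\perp e$. This contradicts $\tr R=0$.

In case (ii), since $\delta>\beta$, some $S\in|\II|$ has kernel $E$ and image $H$.
So $R$ preserves $E$ and $H$. It acts on $H$ as a reflection, and therefore
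anticommutes with $J$ there. The off-diagonal block $N:H\to E$ of any shape
operator satisfies $RN=-NR$. Because $B_+X$ and its conjugate are independent, the
set of these blocks is closed under $N\mapsto NJ$. Thus $NJR=-RNJ=NRJ=-NJR$, and
all the blocks vanish. This contradicts $\beta=2$.
\end{proof}

\section{Type C}
We prove Theorem \ref{thmC}, treating the two values of $\delta$ separately.

\subsection*{Case C.1: $\delta=2$}
This case is linear algebra. Identify $\R^4$ with the quaternions, and for
imaginary $u,v$ write $u\otimes v$ for the traceless symmetric map $x\mapsto uxv$.
The space \eqref{QC} is spanned by
$$(1-\lambda_1)\,j\otimes k-(1+\lambda_1)\,k\otimes j$$
and its two cyclic permutations, and the relation on the parameters says that
$\prod(1-\lambda_i)=\prod(1+\lambda_i)$.

Suppose first that no $\lambda_i$ equals $\pm1$. Then there is an invertible
matrix $D=\operatorname{diag}(d_1,d_2,d_3)$ with
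$(1-\lambda_1)d_2=(1+\lambda_1)d_3$, and cyclically. So
$(D\otimes I)\Q_C=\Lambda^2\R^3$. Every plane in $\Lambda^2\R^3$ has the form
$v\wedge\R^3$, so every plane in $\Q_C$ lies in $u\otimes\R^3+\R^3\otimes v$, where
$u=D^{-1}v$. Rescale $u$ and $v$ to unit length. Then $R=u\otimes v$ is a traceless
symmetric involution. Its anticommutators with $u\otimes v'$ and $u'\otimes v$ are
the scalars $2v\cdot v'$ and $2u\cdot u'$. Thus the plane is of Type B.

The excluded parameters form finitely many lines in the smooth surface of all
parameters. Since the set of involutions $R$ is compact, the conclusion extends
to them by passing to the limit.

\subsection*{Case C.2: $\delta=3$}
By Theorem \ref{list} and Remark \ref{global}, it suffices to exclude case (ii).
We use the notation of \S3. Since $\delta=3$, the real and imaginary parts of $p_z$
span a line modulo $E\oplus W$. Thus $p_z\wedge\overline{p_z}\equiv0$ for all $w$,
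and comparing coefficients shows that this line depends only on $z$. Let
$\nu_0(z)$ be a unit vector orthogonal to $E\oplus W$ that represents it. Then
$m=-\ri\,p_z\cdot\nu_0$ is affine in $w$ and nonzero on $M$.

For a real vector $Y=2\re(\tau\di_w+\zeta X)$ we have
$$\II(Y,Y)=2\re\bigl(2\tau\zeta\,\II(\di_w,X)+\zeta^2\II(X,X)\bigr).$$
If this vanishes and $\zeta\ne0$, then $\re(\ri m\zeta^2)=0$, and $\tau$ is
determined by $\zeta$. So the null vectors of $\II$ lie in the union of $E$ and two
lines. By \eqref{QC} there is an orthonormal basis of null vectors. Two of them
must lie in $E$, and so the other two lie in $H$. It follows that $\II(X,X)$ is
quasi-real, and hence that $\II(X,X)/m$ is imaginary.

Apply Lemma \ref{star}. Since $F$ is isotropic, the dot products of \eqref{pz}
with $\xi$ and $p$ give $\nu\cdot\xi=\nu\cdot p=0$. The first of these, together
with $\nu_\wb\in\C\xi$, shows that $\nu$ is independent of $w$. The second then
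shows that $\nu$ is orthogonal to $F$. So $\nu=\nu_0$, equation \eqref{Akappa}
holds, and $m$ is holomorphic because $m^2=-p_z\cdot p_z$.

Put $\hat p=p-h\xi$, so that $\hat p\cdot\bar\xi=0$,
$\hat p\cdot\bar\xi'=|\xi|^2h_\zb$ and $\hat p_z\cdot\nu=\ri m$. Differentiating
\eqref{pz} with respect to $\zb$ and taking the dot product with the conjugate of
$\hat p$, we obtain
$$|m|^2-2|\xi|^2|h_\zb|^2=A_\zb\,|\hat p|^2 .$$
As $m$, $h_\zb$ and $\hat p$ are affine in $w$, this is an identity between
Hermitian forms in $(1,w)$. The form $|\hat p|^2$ is definite, while a difference
of two semidefinite forms of rank at most one on $\C^2$ never is. Hence $A_\zb=0$,
and the coefficient of $|w|^2$ gives $|m_w|^2=2|\xi|^2\kappa^2$. Apply
$\di_z\di_\zb\log$ to this equation. Since $m_w$ is holomorphic, \eqref{Akappa}
yields $0=\kappa+2A_\zb=\kappa$. This contradiction completes the proof of Theorem
\ref{thmC}. \qed

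\end{document}
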